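\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\TF}{{\rm TF}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\opt}{{\rm opt}}

\begin{document}

\title{Lifetime of the effective self-similar expansion for the Gross-Pitaevskii equation, and its extension to all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a self-similar wave function can describe a one-dimensional condensate released from a harmonic trap, and we give an ansatz that has no such limitation. The logarithm of the lifetime of the effective scaling solution is of order $1/g$ for weak coupling $g$, and of order $g^{2/3}/\ln g$ in the Thomas-Fermi regime, where the best possible scaling reaches $g^{2/3}$. In both limits the decay of the fidelity follows explicit universal curves. Adding a phase obtained from a linear scattering problem removes the decay: the infidelity then vanishes as a power of the coupling in both limits, \textit{uniformly over all times}. All results are derived analytically from the Gross-Pitaevskii equation.
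\end{abstract}

\maketitle

\section{Introduction}

Scaling solutions reduce the expansion of a quantum gas to ordinary differential equations for its widths. For a Bose-Einstein condensate released from a harmonic trap they are exact in the absence of interactions and in the Thomas-Fermi approximation \cite{castin,kagan,dalfovo}. Between these limits one can use an \textit{effective} scaling, in which the hydrodynamic equations are imposed only after a spatial average \cite{guery,menotti,hu}.

Modugno, Pagnini, and Valle-Basagoiti \cite{mpv} tested this approach against the one-dimensional Gross-Pitaevskii equation. They found a fidelity above $0.99$ up to ten inverse trap frequencies, followed by a logarithmic decrease. The comparison was later extended to three dimensions \cite{viedma}, and scaling wave functions that include the global phase have recently been checked against simulations \cite{marinica}. These tests are numerical and cover finite times. The limit $t\to\infty$ at fixed coupling $g$ is known from inverse scattering \cite{zm,dz} and, for small data, from dispersive estimates \cite{hn}. The final density is the rapidity distribution \cite{campbell,bezzaz}, and the phase contains a term proportional to $\ln t$. In the Thomas-Fermi regime, however, the error bounds of Ref.~\cite{dz} involve an inverse transmission probability that is exponentially large in $g^{2/3}$. They do not tell when the asymptotic behavior sets in, or how it connects to the scaling solution.

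Here we shall follow the wave function over the whole range $0\le t<\infty$, for both weak and strong coupling. We show that the scaling ansatz, multiplied by a suitable phase factor, is accurate uniformly in time. From this we obtain the limiting form of the fidelity studied in Ref.~\cite{mpv}, and the order of the logarithm of its lifetime. We also show that the Thomas-Fermi scaling outlives the effective one at strong coupling, and that no other choice of width and velocity gradient improves on that order. The weak-coupling part is an application of the small-data theory \cite{hn}. The main new ingredients concern strong coupling: a virial estimate that is uniform in $g$, and the leading correction to the Thomas-Fermi velocity distribution.

In Sect.~\ref{sec:model} we recall the effective scaling and define the corrected ansatz. In Sect.~\ref{sec:results} we present the error bound, and derive the fidelity curves and the lifetimes. The conclusions follow, and the underlying estimates are proved in the appendices.

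\section{Model}
\label{sec:model}

We use oscillator units, $\hbar=m=\omega_0=1$, and consider
\begin{equation}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+g|\psi|^2\psi,\qquad \int|\psi|^2dx=1,\qquad g>0 .
\label{gpe}
\end{equation}
The initial state $\psi_0=\sqrt{n_0}$ is the ground state in the potential $x^2/2$, with chemical potential $\mu$. It is positive, even, and decreasing for $x>0$. The solution is smooth and rapidly decreasing in $x$ at all times.

The scaling ansatz is
\begin{equation}
\Psi_B=\lambda^{-1/2}\psi_0(\xi)\,e^{i\lambda\dot\lambda\xi^2/2},\qquad \xi=\frac x\lambda,\qquad
\ddot\lambda=\frac{1-B}{\lambda^3}+\frac{B}{\lambda^2},
\label{ansatz}
\end{equation}
with $\lambda(0)=1$ and $\dot\lambda(0)=0$. The values $B=0$ and $B=1$ give the noninteracting and Thomas-Fermi scalings. The effective scaling of Ref.~\cite{mpv} corresponds to
\begin{equation}
B_\eff=\frac{2g}{\sigma_0^2}\Big[n_0(0)-\int n_0^2\Big]=1+\frac{2(E_k-D_0)}{\sigma_0^2},
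\label{beff}
\end{equation}
where $\sigma_0^2=\int x^2n_0$, $E_k=\frac12\int\psi_0'^2$, and $D_0=-\psi_0''(0)/2\psi_0(0)$. The scaling equation has the parametric solution
\begin{equation}
\lambda=\frac{B+\cosh u}{c^2},\qquad t=\frac{Bu+\sinh u}{c^3},\qquad c=\sqrt{1+B},
\label{param}
\end{equation}
so that $du=c\,dt/\lambda$ and $u=\ln(1+t)+O(1)$. We write $F_B(t)=|\langle\Psi_B|\psi\rangle|$, and $F_\eff$ for $B=B_\eff$, which is the fidelity of Ref.~\cite{mpv}. We denote by $F_\opt(t)$ the supremum of this overlap when $\lambda>0$ and $\dot\lambda$ are chosen freely at each time.

Let $1/a(k)$ be the transmission amplitude of the Zakharov-Shabat problem
\begin{equation}
f_1'=-ikf_1+\sqrt g\,\psi_0f_2,\qquad f_2'=ikf_2+\sqrt g\,\psi_0f_1 ,
\label{zs}
\end{equation}
and let $b/a$ be the reflection amplitude, with $|a|^2=1+|b|^2$. We define
\begin{equation}
\nu(v)=\frac{1}{\pi g}\ln|a(v/2)| .
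\end{equation}
This function is even and real analytic, because $\psi_0$ is real with Gaussian decay. The trace formula \cite{ft} gives $\int\nu=1$. Theorem 1.10 of Ref.~\cite{dz}, valid when $\psi_0,\psi_0',x\psi_0\in L^2$, states that at fixed $g$
\begin{equation}
\sqrt t\,\psi(vt,t)=\mathcal A(v)\,e^{iv^2t/2-ig\nu(v)\ln t}+o(1),\qquad |\mathcal A|^2=\nu,
\label{dzeq}
\end{equation}
uniformly in $v$ as $t\to\infty$. The left side and the leading term both have unit norm, so the remainder also vanishes in $L^2$. We shall never assume that it is uniform in $g$.

Writing $\psi=\lambda^{-1/2}\phi(\xi,t)e^{i\lambda\dot\lambda\xi^2/2}$ turns Eq.~(\ref{gpe}) into
\begin{equation}
ic\,\partial_u\phi=\frac1{2\lambda}\big[-\partial_\xi^2+(1-B)\xi^2\big]\phi+\Big[\frac B2\xi^2+g|\phi|^2\Big]\phi .
\label{resc}
\end{equation}
At long times the first term is suppressed and $|\phi|^2\to c\,\nu(c\xi)$. This suggests the corrected ansatz
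\begin{equation}
\widetilde\Psi_B=\Psi_B\exp\Big\{-iu\Big[g\nu(c\xi)+\frac{B\xi^2}{2c}\Big]\Big\}.
\label{dressed}
\end{equation}
It has the same density as $\Psi_B$ and is exact at $t=0$. The only additional input is the linear, time-independent problem (\ref{zs}).

\section{Results and discussion}
\label{sec:results}

We first note that a correction is necessary. As a consequence of Eq.~(\ref{dzeq}),
\begin{equation}
\lim_{t\to\infty}F_\opt(t)=0\qquad\text{for every }g>0 .
\label{nogo}
\end{equation}
Indeed, if $\lambda/t$ is very small or very large, the moduli of the two wave functions already have a small overlap. Otherwise the overlap is $\int f(v)e^{i\kappa v^2-ig\nu\ln t}dv+o(1)$, with $\kappa$ arbitrary and $f$ in a compact subset of $L^1$. Since $\nu$ is analytic and is not a polynomial, $\nu'''$ has isolated zeros. We can thus approximate $f$ by step functions supported on intervals where $|\nu'''|$ is bounded below. By van der Corput's lemma \cite{stein}, each interval contributes $O((\ln t)^{-1/3})$ uniformly in $\kappa$, which proves Eq.~(\ref{nogo}).

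Our main result is that there are constants $C,\gamma>0$ such that
\begin{equation}
\sup_{t\ge0}\Big(1-|\langle\widetilde\Psi_{B_\eff}|\psi\rangle|\Big)\le C\min(g^2,g^{-\gamma}).
\label{main}
\end{equation}
The same bound holds with $B=0$ for small $g$, and with $B=1$ for large $g$. These two cases are proved in Appendices~\ref{app:weak} and \ref{app:dyn}, and the passage to $B_\eff$ is made in Appendix~\ref{app:B}. We have not evaluated $C$ and $\gamma$, so Eq.~(\ref{main}) gives no numerical estimate at intermediate coupling.

In either limit, Eq.~(\ref{main}) allows us to replace $\psi$ by the corrected ansatz in any fidelity, at any time. To compare different values of $B$ we use Appendix~\ref{app:B}. For $B_0=0$ or $1$, the phase of $\Psi_B$ exceeds that of $\Psi_{B_0}$ by
\begin{equation}
\frac{c_0^2}{2}\Big(\frac{B}{c^3}-\frac{B_0}{c_0^3}\Big)\xi^2\ln(1+t)+O(|B-B_0|\xi^2),
\label{chirp}
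\end{equation}
where $c_0$ and $\xi$ refer to $B_0$. For $B=B_\eff$ the difference between the moduli vanishes in $L^2$ in the corresponding limit. The limits below then follow by dominated convergence, and are uniform on bounded ranges of the scaled time $z$.

Let us begin with $g\to0$. Both $n_0$ and $\nu$ tend to the Gaussian $e^{-\xi^2}/\sqrt\pi$, and Eq.~(\ref{beff}) gives $B_\eff/g\to2(2-\sqrt2)/\sqrt\pi$. Therefore
\begin{equation}
F_\eff=\bigg|\int\frac{d\xi}{\sqrt\pi}\,e^{-\xi^2}\exp\Big\{iz\big[e^{-\xi^2}+(2-\sqrt2)\xi^2\big]\Big\}\bigg|+o(1),
\qquad z=\frac{g\ln(1+t)}{\sqrt\pi}.
\label{weak}
\end{equation}

For $g\to\infty$ we introduce the Thomas-Fermi radius $R=(3g/2)^{1/3}$. In Appendix~\ref{app:nu} we show that, at fixed $y=v/(\sqrt2R)$ with $0<|y|<1$,
\begin{equation}
g\nu(v)=\frac{\mu-v^2/4}{\sqrt2}-\frac1{4R|v|}+o(R^{-2}).
\label{dip}
\end{equation}
The first term is the known parabola \cite{campbell}, here with the exact chemical potential. The second is a depletion that grows toward the \textit{center} of the expanded cloud, although the initial state departs from the parabola mostly at its edges. For $B=1$ the parabola cancels from the phase in Eq.~(\ref{dressed}), up to a constant. The depletion remains, and gives
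\begin{equation}
F_1=\frac32\bigg|\int_0^1(1-y^2)\,e^{iz/y}dy\bigg|+o(1),\qquad z=\frac{\ln(1+t)}{4\sqrt2R^2}.
\label{strong}
\end{equation}
Since $\int_0^\infty[1-\cos(z/y)]dy=\pi z/2$, this curve starts as $1-3\pi z/4$, that is, linearly in $\ln t$.

The effective coefficient is instead $B_\eff=1+[5+o(1)]R^{-4}\ln R$ (Appendix~\ref{app:gs}). The logarithm comes from the kinetic energy of the edges. It makes the phase (\ref{chirp}) of order one while that of Eq.~(\ref{strong}) is still negligible, so that
\begin{equation}
F_\eff=\frac32\bigg|\int_0^1(1-y^2)\,e^{izy^2}dy\bigg|+o(1),\qquad z=\frac{5\ln R\,\ln(1+t)}{8\sqrt2R^2}.
\label{strongeff}
\end{equation}

Finally, we fix any threshold between $0$ and $1$, and call $T_\eff$, $T_1$, and $T_\opt$ the first times at which the respective fidelities fall below it. The three curves above are continuous, equal one at $z=0$, and vanish as $z\to\infty$. Moreover, the limiting wave functions carry the phases $-ze^{-\xi^2}$ and $z/|y|$, whose third derivatives are nonzero away from isolated points. The proof of Eq.~(\ref{nogo}) then shows that the limit of $F_\opt$ also vanishes as $z\to\infty$. Hence
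\begin{align}
g\to0:&\qquad \ln T_\eff\asymp\ln T_\opt\asymp 1/g,\\
g\to\infty:&\qquad \ln T_\eff\asymp g^{2/3}/\ln g,\qquad \ln T_1\asymp\ln T_\opt\asymp g^{2/3},
\end{align}
where $\asymp$ denotes upper and lower bounds with constants that depend only on the threshold. For sufficiently weak or strong coupling, the corrected ansatz never reaches the threshold.

\section{Conclusions}

We have shown that a self-similar wave function loses its overlap with the exact one at any repulsive coupling, and that in the weak and strong limits this takes an exponentially long time. In these limits we have obtained the full fidelity curves, and proved that the corrected ansatz (\ref{dressed}) remains accurate at all times. The long lifetimes are consistent with the high fidelities reported in Ref.~\cite{mpv}. They are properties of the mean-field equation, and far exceed experimental expansion times. Explicit error constants at intermediate coupling remain to be found.

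\appendix

\section{Weak coupling}
\label{app:weak}

In the appendices $\|\cdot\|$ is the $L^2$ norm, and $\lesssim$ hides constants independent of coupling and time. The positive exponents $\gamma$ (small) and $N$ (large) may change from line to line.

For $B=0$ and up to a global phase, Eq.~(\ref{resc}) reads
\[
i\partial_u\phi=\lambda^{-1}\hat a^\dagger\hat a\phi+gn\phi,\qquad n=|\phi|^2,\qquad \lambda=\cosh u,\qquad \hat a=(\xi+\partial_\xi)/\sqrt2 .
\]
Let $\phi_G$ be the oscillator ground state. The stationary equation and the oscillator gap give $\|\psi_0-\phi_G\|+\|\hat a\psi_0\|\lesssim g$. The Born series of Eq.~(\ref{zs}) gives $|b|+|\partial_kb|\lesssim\sqrt g$, hence $|\nu|+|\nu'|\lesssim1$. Its first term gives $\nu\to\phi_G^2$.

We use the following theorem \cite{hn}. If the initial datum $q$ of the cubic equation has sufficiently small $\epsilon=\|q\|+\|q'\|+\|xq\|$, the solution is bounded pointwise by $C\epsilon(1+t)^{-1/2}$. Applied to $\sqrt g\,\psi$, it yields $\|\phi\|_\infty\lesssim1$. Then $\partial_u\|\hat a\phi\|\le g\|n'\phi\|\lesssim g(1+\|\hat a\phi\|)$, so $\|\hat a\phi\|\lesssim g\lambda^{1/4}$ for small $g$.

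The function $\Delta=\int_{-\infty}^\xi(n-\nu)$ vanishes as $u\to\infty$ by Eq.~(\ref{dzeq}), and obeys $\partial_u\Delta=-\lambda^{-1}{\rm Im}(\bar\phi\phi')$. Thus $\|\Delta\|_1+\|\Delta\|\lesssim\lambda^{-3/4}$, and
\[
\|n-\nu\|^2=-\int\Delta\,(n'-\nu')\lesssim\lambda^{-1/2}.
\]
For $\tilde\phi=\phi_Ge^{-ig\nu u}$ we have $\|\hat a\tilde\phi\|\lesssim gu$, and
\[
\partial_u\|\phi-\tilde\phi\|^2=-\frac2\lambda{\rm Im}\langle\hat a\tilde\phi|\hat a\phi\rangle-2g\,{\rm Im}\langle\tilde\phi|(n-\nu)(\phi-\tilde\phi)\rangle
\lesssim g^2u\lambda^{-3/4}+g\lambda^{-1/4}\|\phi-\tilde\phi\| .
\]
Both coefficients are integrable in $u$, so $\sup_u\|\phi-\tilde\phi\|\lesssim g$. This proves Eq.~(\ref{main}) for $B=0$.

\section{Thomas-Fermi variables and ground state}
\label{app:gs}

We take $B=1$ and set
\[
h=\sqrt2/R^2,\quad y=\xi/R,\quad s=u/2,\quad \lambda=\cosh^2s,\quad \phi=\sqrt{3/(4R)}\,U(y,s)\,e^{-is/h}.
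\]
With $\rho=|U|^2$ and $V=1-y^2$, Eq.~(\ref{resc}) becomes
\begin{equation}
ih\,\partial_sU=-\frac{h^2}{2\lambda}U''+(\rho-V)U,\qquad\int\rho=\frac43 .
\label{U}
\end{equation}
The current $j=h\,{\rm Im}(\bar UU')$ satisfies
\begin{equation}
\partial_s\rho=-\frac{j'}\lambda,\qquad
\partial_sj=-\Big[\frac{h^2}\lambda\Big(|U'|^2-\frac{\rho''}4\Big)+\frac{\rho^2}2\Big]'-2y\rho .
\label{hydro}
\end{equation}
Let $\rho_\TF=V_+$ be the positive part of $V$, and let $E=K+\mathcal P[\rho]$, where
\[
K=\frac{h^2}{2\lambda}\|U'\|^2,\qquad
\mathcal P[\rho]=\frac12\|\rho-\rho_\TF\|^2+\int(y^2-1)_+\rho=\int\Big(\frac{\rho^2}2+y^2\rho\Big)+{\rm const}.
\]
As usual with time-dependent rescalings \cite{dr}, the energy decreases: $\partial_sE=-2K\tanh s$.

The initial profile $\eta=U(\cdot,0)$ minimizes $E$ at $\lambda=1$ and fixed mass. Let $\eta_*$ equal $\sqrt V$ for $|y|\le1-h^{2/3}$, fall linearly to zero at $|y|=1$, and vanish outside. Then $\|\eta_*'\|^2=\frac23\ln(1/h)+O(1)$. Using its normalized version as a trial function, we get
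\begin{equation}
E(s)\le E(0)\le\tfrac13e_0+O(h^2),\qquad e_0\equiv h^2\ln(1/h).
\label{e0}
\end{equation}
The difference $|U|-\sqrt{\rho_\TF}$ is H\"older continuous with exponent $1/2$ and squared constant $O(\lambda e_0/h^2)$. If its modulus reaches $\delta$, then $|\rho-\rho_\TF|\ge\delta^2/4$ on an interval of length $\gtrsim\delta^2h^2/(\lambda e_0)$. Comparison with Eq.~(\ref{e0}) gives
\begin{equation}
\big\||U|-\sqrt{\rho_\TF}\big\|_\infty\lesssim\lambda^{1/6}[h\ln(1/h)]^{1/3}.
\label{sup}
\end{equation}

The ground state solves $\frac12h^2\eta''=(\eta^2-V-\beta)\eta$, where $\mu=R^2(1+\beta)/2$. Multiplying by $\eta$ and integrating gives $|\beta|\lesssim\sqrt{e_0}$. Evaluating at the maximum gives $\eta^2\le1+\beta$. We also need
\begin{equation}
|\eta^{(n)}(y)|\le C_nh^{-3n/4}e^{-|y|},\qquad
\eta^2=V+\beta-\frac{h^2}{2V^2}+o(h^2),
\label{gs}
\end{equation}
where the expansion holds with all derivatives on compact subsets of $(-1,1)$. Finer expansions are known \cite{gp}, but Eq.~(\ref{gs}) can be checked directly in three regions.

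For $V\ge h^{1/2}/2$, iterating the equation from $\sqrt{V+\beta}$ produces a series in $h^2/V^3\lesssim h^{1/2}$, whose first terms give the expansion in Eq.~(\ref{gs}). The difference $\delta\eta$ between $\eta$ and a high truncation obeys $\frac12h^2\delta\eta''-Q\,\delta\eta=O(h^N)$, with $Q\ge V$ by Eq.~(\ref{sup}). By the maximum principle, $\delta\eta$ is smaller than any prescribed power of $h$ for $V\ge h^{1/2}$. The equation gives the same for its derivatives.

For $|V|\le3h^{1/2}$, the function $h^{-1/4}\eta$ is bounded. In the variable $yh^{-3/4}$ it solves an equation with uniformly smooth coefficients, which gives the derivative bounds.

For $V\le-2h^{1/2}$, the comparison $h^2\eta''\ge|V|\eta$, valid from $V=-h^{1/2}$ outward, shows that $\eta$ and its derivatives are $O(h^Ne^{-|y|})$.

To evaluate $B_\eff$, let $f$ be $(\sqrt V)'$ smoothly cut off at a distance $\delta=h^{2/3}\ln(1/h)$ from the edges. Then $|\int(\eta-\sqrt V)f'|\lesssim\sqrt{e_0}\,\delta^{-3/2}\to0$, so that
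\[
\|\eta'\|^2\ge2\int\eta'f-\int f^2=\ln(1/\delta)+O(1).
\]
Together with Eq.~(\ref{e0}), this gives $\|\eta'\|^2\sim\frac23\ln(1/h)$. Thus $E_k\sim\ln R/(2R^2)$, the boundary logarithm of Ref.~\cite{dps}. Since $D_0=O(R^{-2})$ and $\sigma_0^2\sim R^2/5$, Eq.~(\ref{beff}) yields $B_\eff-1\sim5R^{-4}\ln R$.

\section{The asymptotic density}
\label{app:nu}

At fixed $h$, Eq.~(\ref{dzeq}) shows that $\rho$ converges, uniformly and in $L^1$, to
\[
\rho_\infty(y)=2hg\,\nu(\sqrt2Ry)=(2h/\pi)\ln|a| .
\]
We prove that
\begin{align}
&\rho_\infty\lesssim1,\qquad|\rho_\infty'|\lesssim h^{-3},\label{lip}\\
&\rho_\infty\le C_N(h/|y|)^N\quad\text{for }|y|\ge1+h^{1/8}\text{ and every }N,\label{tail}\\
&\rho_\infty=V+\beta-\frac{h^2}{4|y|}+o(h^2)\quad\text{for fixed }0<|y|<1.\label{wkb}
\end{align}
The last relation is Eq.~(\ref{dip}). In this appendix we put $k=|y|$, $X=x/R$, and $f_2=\bar f_1=e^{i\pi/4}(p_1+ip_2)$. Then Eq.~(\ref{zs}) becomes
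\begin{equation}
hp_1'=-[k+\eta(X)]\,p_2,\qquad hp_2'=[k-\eta(X)]\,p_1 .
\end{equation}

\textit{Regularity.} Let $\mathsf T$ be the transfer matrix from $0$ to $X$, with columns of lengths $r_1$ and $r_2$. Since $\eta$ is even, the transfer matrix from $-X$ to $X$ is $\mathsf T\sigma_z\mathsf T^{-1}\sigma_z$. Its squared Hilbert-Schmidt norm is $4r_1^2r_2^2-2$, and tends to $4|a|^2-2$. Hence $|a|=r_1(\infty)r_2(\infty)$. For either column, $p_1+ip_2=re^{i\theta}$ obeys
\begin{equation}
h(\ln r)'=-\eta\sin2\theta,\qquad h\theta'=k-\eta\cos2\theta,\qquad h\,r^2\partial_k\theta=\int_0^Xr^2 .
\label{prufer}
\end{equation}
The first relation gives $\rho_\infty\lesssim1$.

Where $\eta\ge k$, the quantities $p_1$ and $-p_2$ are nonnegative and nondecreasing, up to an overall sign, so $r$ is nondecreasing. Where $\eta<k$, the ratio $\varrho=(k-\eta)/(k+\eta)$ increases, and $(p_2^2+\varrho p_1^2)'=\varrho'p_1^2\ge0$. For $X'\le X$ in that region we get $|p_2(X')|\le r(X)$, and then $|p_1(X')|\le(1+2kX/h)r(X)$. If $k\ge2\eta(0)$ we have directly $r(X')^2\le3r(X)^2$.

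In all cases $r(X')\lesssim(1+X/h)r(X)$ for $0\le X'\le X$. Equation~(\ref{prufer}) then gives
\[
|\partial_k\ln r(\infty)|\lesssim h^{-2}\int_0^\infty\eta\,X(1+X/h)^2dX\lesssim h^{-4},
\]
which proves Eq.~(\ref{lip}).

\textit{Tails.} The function $Z=p_1/\sqrt{k+\eta}$ solves a Schr\"odinger equation with the same transmission probability,
\[
h^2Z''=\Pi Z,\qquad\Pi=\eta^2-k^2+h^2S,\qquad S=\frac{3\eta'^2}{4(k+\eta)^2}-\frac{\eta''}{2(k+\eta)} .
\]
Let $k$ be bounded away from zero, and consider a region where $k^2-\eta^2\ge h^{1/8}$. By Eq.~(\ref{gs}), each order of the WKB series gains a factor
\[
h^{1/4}\max(|\Pi|^{-3/2},|\Pi|^{-1/2})\lesssim h^{1/16}/(1+k),
\]
and the residuals decay exponentially in $X$. The Liouville-Green error bounds \cite{olver} therefore show that the WKB waves cross this region without reflection, up to any power of $h/(1+k)$. For $k\ge1+h^{1/8}$ the region is the whole line, which proves Eq.~(\ref{tail}).

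\textit{Tunneling.} For fixed $0<k<1$, let $\alpha^2=1+\beta-k^2$. The preceding argument applies outside a fixed compact interval $J\subset(-1,1)$ containing the turning points in its interior. The incoming and outgoing waves at the ends of $J$ are thus determined, to all orders, by the local derivatives of $\Pi$. On $J$,
\[
\Pi=\alpha^2-X^2+h^2\Pi_1+o(h^2),\qquad\Pi_1=S-\frac1{2\eta^4},
\]
where from now on $\eta=\sqrt{1-X^2}$.

Define $\tilde\alpha^2=(2/\pi)\int\sqrt{\Pi_+}\,dX$ and the Liouville variable $\zeta$ by $\zeta'^2(\tilde\alpha^2-\zeta^2)=\Pi$, with turning points mapped to turning points. Then $\zeta=X+O(h^2)$, with all derivatives. The Schwarzian derivative of $\zeta$ is $O(h^2)$, so the transformed potential is $\tilde\alpha^2-\zeta^2+O(h^4)$.

The parabolic barrier has $|a|^2=1+e^{\pi\tilde\alpha^2/h}$. For simple, separated turning points, a perturbation $\delta\Pi$ changes the solution, integrated in its direction of growth, by a relative amount $O(h^{-1}\int|\delta\Pi||\Pi|^{-1/2})$ \cite{olver}. Here this is $O(h^3)$. Consequently
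\[
\rho_\infty=\tilde\alpha^2+O(h^4)=\alpha^2+h^2\langle\Pi_1\rangle+o(h^2),\qquad
\langle f\rangle\equiv\frac1\pi\int_{\eta>k}\frac{f\,dX}{q},\qquad q=\sqrt{\eta^2-k^2}.
\]
Elementary integrals give $\langle\eta^{-4}\rangle=(1+k^2)/(2k^3)$ and $\langle\eta'^2\rangle=1/k-1$. On a contour around the two turning points, integrating the term in $\eta''$ by parts gives $\oint S/q=-\frac14\oint\eta'^2/q^3$. Hence
\[
\langle S\rangle=-\frac12\frac{\partial\langle\eta'^2\rangle}{\partial(k^2)}=\frac1{4k^3}.
\]
The terms in $k^{-3}$ cancel, leaving $\langle\Pi_1\rangle=-1/(4k)$. This proves Eq.~(\ref{wkb}).

\section{Uniform estimate at strong coupling}
\label{app:dyn}

For $B=1$, Eq.~(\ref{main}) follows from
\begin{equation}
\sup_{s\ge0}\ \min_\vartheta\big\|U-e^{i\vartheta}\eta\,e^{-is(\rho_\infty-V)/h}\big\|\lesssim h^\gamma .
\label{goal}
\end{equation}
The energy bound (\ref{e0}) does not suffice, because a density error $\delta\rho$ changes the phase at the rate $\delta\rho/h$. We first control the phase at early times through the low collective modes. We then show that $\|\rho-\rho_\TF\|$ falls well below $h$ during that interval. Finally we show that $\rho$ relaxes to $\rho_\infty$ within a time $s=O(\ln(1/h))$.

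\subsection{Low modes and early times}

For smooth $f$ with bounded derivatives, and for all $s$, we claim that
\begin{equation}
\Big|\int f(\rho-\rho_\TF)\Big|+\lambda^{-1/2}\Big|\int f'j\Big|\lesssim e_0\|f\|_{C^N}.
\label{low}
\end{equation}
The Thomas-Fermi modes are the Legendre polynomials \cite{petrov}. For $l\ge1$ we cut off $P_l$ smoothly between $|y|=1$ and $|y|=1+l^{-2}$, so that $\|P_l^{(n)}\|_\infty\lesssim l^{2n}$. Let $\rho_l=\int P_l(\rho-\rho_\TF)$ and $j_l=\int P_l'j$. Equation~(\ref{hydro}) gives $\partial_s\rho_l=j_l/\lambda$ and
\[
\partial_sj_l=\int(\rho_\TF P_l''-2yP_l')(\rho-\rho_\TF)+O(l^8e_0)=-l(l+1)\rho_l+O(l^8e_0).
\]
In the last step we used Legendre's equation for $|y|\le1$. Outside this interval, $l(l+1)P_l-2yP_l'$ is $O(l^4(y^2-1))$, since it vanishes at $y=\pm1$.

Initially $j=\partial_sj=0$, so $\rho_l(0)=O(l^6e_0)$. The quantity $[l(l+1)\rho_l^2+j_l^2/\lambda]^{1/2}$ grows at most at the rate $Cl^8e_0\lambda^{-1/2}$, which is integrable. It is therefore always $O(l^8e_0)$.

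We now expand $f$ on $[-1,1]$ in Legendre polynomials, with coefficients $O(l^{-12}\|f\|_{C^N})$, and sum these bounds. The constant term does not contribute. The remainder and its derivative vanish on $[-1,1]$ and are $O(\|f\|_{C^N}\min(1,y^2-1))$ outside. Their contribution is bounded by Eq.~(\ref{e0}) and $\int j^2/\rho\le2\lambda K$. This proves Eq.~(\ref{low}).

Let $d=h^{\gamma_1}$, with $\gamma_1$ small, and define $s_1$ by $\lambda(s_1)=1/d$. For $s\le s_1$ and $|y|\le1-d$, Eq.~(\ref{sup}) gives $\rho\gtrsim d$. On this interval $U=\sqrt\rho\,e^{i\theta}$, with
\[
\|\theta'\|^2\lesssim d^{-2}\ln(1/h),\qquad \rho_\TF\,\theta'=j/h-(\rho-\rho_\TF)\theta'.
\]
We mollify $\theta$ on the scale $d^3$, for $|y|\le1-2d$. This changes it by $O(\sqrt{d\ln(1/h)})$. By Eqs.~(\ref{low}) and (\ref{e0}), the mollified derivative is $O(d^{-N}h\ln(1/h))$. For small $\gamma_1$, the phase is thus constant up to $O(h^\gamma)$. The mass outside the interval is $O(h^\gamma)$, and $\||U|-\sqrt{\rho_\TF}\|^2\le\|\rho-\rho_\TF\|_1\lesssim\sqrt{e_0}$. Hence
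\begin{equation}
\min_\vartheta\|U-e^{i\vartheta}\sqrt{\rho_\TF}\|\lesssim h^\gamma,\qquad s\le s_1 .
\label{early}
\end{equation}

\subsection{A virial inequality}

The next estimate combines the idea of bilinear virial identities \cite{pv} with that of displacement convexity \cite{mccann}. For a density of mass $4/3$, let $M(y)=\int_{-\infty}^y\rho$ and let $Y(m)$ be its inverse. The Wasserstein distance between two such densities is $W(\rho,\rho_*)=\|Y-Y_*\|_{L^2(dm)}$.

Put $G(s)=E(s)-E(\infty)$, so that $\int_s^\infty K\le G(s)$ for $s\ge1$. The continuity equation gives
\begin{equation}
W(\rho(s),\rho_\infty)\le\int_s^\infty\sqrt{2K/\lambda}\;ds'\lesssim\sqrt{G(s)/\lambda(s)} .
\label{W}
\end{equation}
In particular the second moments converge, so $\mathcal P[\rho]\to\mathcal P[\rho_\infty]$. Since $K$ is integrable, $E(\infty)=\mathcal P[\rho_\infty]$.

Take a reference density $\rho_*$ and a function $\chi$ with $0\le\chi'\le1$, and set $\Phi=\chi\circ Y_*$. We assume that $\chi'$ and $\Phi'$ are Lipschitz. The functional
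\[
w=\int dy\int_{M_*(y)}^{M(y)}[\Phi(m)-\chi(y)]\,dm=\int dm\int_{Y_*(m)}^{Y(m)}[\chi(y)-\Phi(m)]\,dy
\]
satisfies $0\le w\le W(\rho,\rho_*)^2/2$ and $\lambda\partial_sw=\int[\chi-\Phi(M)]j$. We differentiate again, using Eq.~(\ref{hydro}) and $h^2\rho|U'|^2-j^2=h^2\rho'^2/4$. The result is
\begin{align}
\partial_s(\lambda\partial_sw)&=\frac{h^2}\lambda\int\chi'|U'|^2-\mathcal Q-\mathcal D\le2K-\mathcal Q-\mathcal D,\label{vir}\\
\mathcal Q&=\frac{h^2}{4\lambda}\int\big(2\Phi'\rho'^2+\Phi''\rho^2\rho'-\chi''\rho'\big),\nonumber\\
\mathcal D&=\frac12\int\big(\Phi'\rho^3-\chi'\rho^2\big)+2\int y(\chi-\Phi)\rho,\nonumber
\end{align}
where $\Phi$ and its derivatives are evaluated at $M(y)$.

Let $0\le\omega\le1$ be a smooth window, equal to one on $[s+1,s+L+1]$ and supported in $[s,s+L+2]$, with derivatives bounded independently of $L$. We multiply Eq.~(\ref{vir}) by $\omega$, integrate twice by parts, and use Eq.~(\ref{W}). For $s\ge1$ this gives
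\begin{equation}
\int\omega\,(K+\mathcal Q+\mathcal D)\,ds'\le C\,G(s)+C\lambda(s+L+2)\,W(\rho_\infty,\rho_*)^2,
\label{avg}
\end{equation}
with $C$ independent of $L$, $\chi$, and $\rho_*$. We apply this inequality twice.

\subsection{Relaxation toward the parabola}

We first show that
\begin{equation}
W(\rho_\infty,\rho_\TF)^2\lesssim h^{2+\gamma}.
\label{Winf}
\end{equation}
Taking for $f$ a smooth step of width $\delta$ in Eq.~(\ref{low}), and letting $s\to\infty$, gives
\[
\epsilon\equiv\|M_\infty-M_\TF\|_\infty\lesssim e_0\delta^{-N}+\sqrt{\delta e_0}.
\]
With $\delta=h^{1/(2N)}$ we get $\epsilon\lesssim h^{1+\gamma}$. Moving the mass of $\rho_\infty$ that lies outside $[-1,1]$ to the endpoints costs a squared distance $O(h^{1/8}e_0)$, by Eqs.~(\ref{e0}) and (\ref{tail}). The resulting inverse function obeys $|M_\TF(Y(m))-m|\le\epsilon$. Since $Y_\TF'\lesssim\min(m,4/3-m)^{-1/2}$, it lies within a squared distance $O(\epsilon^2\ln(1/\epsilon))$ of $Y_\TF$. This proves Eq.~(\ref{Winf}).

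We now choose $\chi=y$, and $\rho_*=(1-\kappa)\rho_\TF+2\kappa/3$ on $[-1,1]$, with $0<\kappa<1$. Then $\Phi'=1/\rho_*(\Phi)$, and the concavity of $\rho_*$ implies $\Phi'''\ge3\Phi''^2/\Phi'$. The integral $I=-\int\Phi''\rho^2\rho'=\frac13\int\Phi'''\rho^4$ is therefore nonnegative, and
\[
I^2\le\int\Phi'\rho'^2\int\frac{\Phi''^2\rho^4}{\Phi'}\le I\int\Phi'\rho'^2 .
\]
Hence $\mathcal Q\ge0$: the quantum pressure has a favorable sign, even at the edges.

The inequalities $\rho^2/\rho_*(\Phi)\ge2\rho-\rho_*(\Phi)$ and $2y(y-\Phi)\ge y^2-\Phi^2$ give $\mathcal D\ge\mathcal P[\rho]-\mathcal P[\rho_*]$, because $\Phi\circ M$ transports $\rho$ to $\rho_*$. Letting $\kappa\to0$ in Eq.~(\ref{avg}), we obtain
\[
L\,E(s+L+1)\le C\,E(s)+C'\lambda(s+L+2)\,h^{2+\gamma}.
\]
We fix $L=2C$ and iterate, which gives $E(s)\lesssim e_0\lambda^{-\gamma}+\lambda h^{2+\gamma}$. The exponent here does not depend on $\gamma_1$. Choosing $\gamma_1$ smaller than it, and using the monotonicity of $E$, we conclude that
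\begin{equation}
\|\rho(s)-\rho_\TF\|\lesssim h^{1+\gamma},\qquad s_1\le s\le\infty .
\label{mid}
\end{equation}

\subsection{Relaxation toward the exact profile}

Next we choose $\rho_*=\rho_\infty$ and $\chi'=\rho_\infty/\rho_\kappa$, where $\rho_\kappa=(\rho_\infty^2+\kappa^2)^{1/2}$ and $0<\kappa\le1$. Then $\Phi'=1/\rho_\kappa(Y_\infty)$. By Eq.~(\ref{lip}), $\Phi'^{-2}$ is Lipschitz in $m$ with constant $O(h^{-3})$. Thus $\Phi'$, $\Phi''$, and $\chi''$ are bounded by powers of $1/(h\kappa)$, and $\Phi'\gtrsim1$. We denote by $\mathcal R$ any term of size $O((h\kappa)^{-N}\lambda^{-\gamma})$.

For $\Delta=M-M_\infty$, Eq.~(\ref{W}) gives $\|\Delta\|_1\lesssim\lambda^{-1/2}$. Since $M$ is monotone and $M_\infty'\lesssim1$, also $\|\Delta\|_\infty\lesssim\lambda^{-1/4}$. Moreover $\|\rho\|_\infty^{3/2}\le3\|\rho\|\|U'\|$, so that $\int\rho^4\lesssim(\lambda/h^2)^{2/3}$, while $\|\rho'\|_1\lesssim\lambda^{1/2}/h$. Completing the square in $\mathcal Q$ now gives $\mathcal Q\ge-\mathcal R$.

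The last term of $\mathcal D$ is $\mathcal R$, because $\chi=\Phi(M_\infty)$. With $\delta\rho=\rho-\rho_\infty=\Delta'$, the first integrand of $\mathcal D$ equals
\[
\Phi'(M)(\rho+\rho_\infty)\,\delta\rho^2+\frac{\rho_\infty^2}{\rho_\kappa}\Delta'
+[\Phi'(M)-\Phi'(M_\infty)]\,(\rho_\infty\rho^2+\rho_\infty^2\delta\rho).
\]
The third term integrates to $\mathcal R$, and so does the second after an integration by parts. In the first term, $1/\Phi'(M)\le\rho_\infty+\tilde\kappa$ with $\tilde\kappa=\kappa+C(h^{-3}\|\Delta\|_\infty)^{1/2}$. That term is therefore at least $\delta\rho^2-\tilde\kappa(\rho+\rho_\infty)$. Finally,
\[
G=K+\tfrac12\|\delta\rho\|^2+\int(\rho_\infty+y^2)\delta\rho=K+\tfrac12\|\delta\rho\|^2+O(h^{-3}\lambda^{-1/2}),
\]
by Eqs.~(\ref{lip}) and (\ref{W}). Altogether $K+\mathcal Q+\mathcal D\ge G-O(\kappa)-\mathcal R$.

The last term of Eq.~(\ref{avg}) now vanishes. We take $L=2C$ and, in each window, a constant $\kappa$ equal to a small negative power of $\lambda(s)$. This gives $G(s+L+1)\le G(s)/2+O(h^{-N}\lambda(s)^{-\gamma})$. Iteration yields
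\begin{equation}
\|\rho(s)-\rho_\infty\|\lesssim h^{-N}\lambda^{-\gamma}.
\label{late}
\end{equation}
The asymptotic density is thus approached in a time $t$ that is only polynomial in $g$.

\subsection{The phase}

For a real Lipschitz function $\Omega$, let $U_\Omega=\eta_*e^{-is\Omega/h}$. Equation~(\ref{U}) gives
\begin{equation}
|\partial_s\langle U_\Omega|U\rangle|\lesssim\sqrt{K/\lambda}\,\|U_\Omega'\|+h^{-1}\|\rho-\rho_\TF-\Omega\| .
\label{overlap}
\end{equation}
Let $s_2=N_2\ln(1/h)$. On $[s_1,s_2]$ we take $\Omega=0$. By Eqs.~(\ref{e0}) and (\ref{mid}), the overlap changes by $O(h^\gamma s_2)$, so Eq.~(\ref{early}) extends to $s\le s_2$.

For $s\le s_2$, replacing $\Omega=0$ by $\Omega=\rho_\infty-\rho_\TF$ changes $U_\Omega$ by $O(h^\gamma s_2)$ in norm, again by Eq.~(\ref{mid}). We keep the latter choice for $s\ge s_2$. By Eqs.~(\ref{lip}) and (\ref{late}), the right side of Eq.~(\ref{overlap}) is then $O(h^{-N}\lambda^{-\gamma})$. Its integral over $[s_2,\infty)$ is $O(h)$ for a sufficiently large constant $N_2$. Since $\eta$, $\eta_*$, and $\sqrt{\rho_\TF}$ differ by $O(h^\gamma)$ in norm, Eq.~(\ref{goal}) follows.

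\section{Dependence on $B$}
\label{app:B}

Let $\ell=\lambda/c=t+(B+e^{-u}-Bu)/c^3$. The phase of $\widetilde\Psi_B$ is $\Gamma x^2-ug\nu(x/\ell)$, and that of $\Psi_B$ is $\Gamma x^2+Bux^2/(2c^3\ell^2)$, where
\[
\Gamma=\frac1{2\ell}-\frac{B+e^{-u}+Bu}{2c^3\ell^2}.
\]
Differentiating Eq.~(\ref{param}) at fixed $t$ gives, uniformly for $0\le B\le2$ and $t\ge0$,
\begin{equation}
\partial_Bu=O(1),\qquad\partial_B\ln\ell=O\big((1+u)/\lambda\big),\qquad\partial_B\Gamma=O(\lambda^{-2}).
\end{equation}
In the last derivative the terms of order $u/\ell^2$ cancel. These relations prove Eq.~(\ref{chirp}). They also show that a change $\delta B$ alters the modulus by $O(|\delta B|(1+\|x\psi_0'\|))$ in norm.

For small $g$ we have $\delta B=B_\eff=O(g)$. Since $|\nu|+|\nu'|\lesssim1$, the phase of $\widetilde\Psi_B$ changes by $O(g(1+\xi^2))$. Hence $\|\widetilde\Psi_{B_\eff}-\widetilde\Psi_0\|\lesssim g$ at all times.

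For large $g$ we have $\delta B=B_\eff-1=O(e_0)$ and $\|x\psi_0'\|^2\lesssim\ln(1/h)$. The term $\Gamma x^2$ changes by $O(e_0y^2/h)$. The remaining phase is $s\rho_\infty(y)/h$, in which $s$ changes by $O(e_0)$ and $y$ by a relative amount $O(e_0(1+s)/\lambda)$. For $s\ge s_2$, the effect on the wave function is $O(h^\gamma)$ by Eq.~(\ref{lip}). For $s\le s_2$, we first replace $\rho_\infty$ by $\rho_\TF$, at a cost $O(h^\gamma s_2)$ by Eq.~(\ref{mid}), and then use $|\rho_\TF'|\le2$. Hence $\|\widetilde\Psi_{B_\eff}-\widetilde\Psi_1\|\lesssim h^\gamma$ at all times, which completes the proof of Eq.~(\ref{main}).

\begin{thebibliography}{99}
\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
\bibitem{kagan} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{dalfovo} F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).
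\bibitem{guery} D. Gu\'ery-Odelin, Phys. Rev. A \textbf{66}, 033613 (2002).
\bibitem{menotti} C. Menotti, P. Pedri, and S. Stringari, Phys. Rev. Lett. \textbf{89}, 250402 (2002).
\bibitem{hu} H. Hu, X.-J. Liu, and M. Modugno, Phys. Rev. A \textbf{67}, 063614 (2003).
\bibitem{mpv} M. Modugno, G. Pagnini, and M. A. Valle-Basagoiti, Phys. Rev. A \textbf{97}, 043604 (2018).
\bibitem{viedma} D. Viedma and M. Modugno, arXiv:2004.03642.
\bibitem{marinica} D. C. Marinica \textit{et al.}, \textit{Scaling equations for Bose-Einstein condensate dynamics across all interaction regimes}, arXiv:2609.13497.
\bibitem{zm} V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP \textbf{44}, 106 (1976).
\bibitem{dz} P. Deift and X. Zhou, Commun. Pure Appl. Math. \textbf{56}, 1029 (2003); theorem numbering as in arXiv:math/0206222.
\bibitem{hn} N. Hayashi and P. I. Naumkin, Am. J. Math. \textbf{120}, 369 (1998).
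\bibitem{campbell} A. S. Campbell, D. M. Gangardt, and K. V. Kheruntsyan, Phys. Rev. Lett. \textbf{114}, 125302 (2015).
\bibitem{bezzaz} Y. Bezzaz, L. Dubois, and I. Bouchoule, SciPost Phys. Core \textbf{6}, 064 (2023).
\bibitem{ft} L. D. Faddeev and L. A. Takhtajan, \textit{Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{stein} E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\bibitem{dr} J. Dolbeault and G. Rein, Math. Models Methods Appl. Sci. \textbf{11}, 407 (2001).
\bibitem{gp} C. Gallo and D. Pelinovsky, arXiv:0911.3913.
\bibitem{dps} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{54}, 4213 (1996).
\bibitem{olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps.~6, 10, and 11; Philos. Trans. R. Soc. London A \textbf{278}, 137 (1975).
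\bibitem{petrov} D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. \textbf{85}, 3745 (2000).
\bibitem{pv} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 261 (2009).
\bibitem{mccann} R. J. McCann, Adv. Math. \textbf{128}, 153 (1997).
\end{thebibliography}

\end{document}
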